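\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\done}{$\triangle$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}
\title{Euler Classes and Powers of the Fundamental Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{s.intro}

This paper determines the denominator of the Euler class of a vector bundle with quadratic form, in terms of the position of the form in the Witt group. Let $V$ be such a bundle, of rank $2n$, on a smooth variety $X$ over any field. Suppose that its generic fiber lies in the power $I^m$ of the fundamental ideal, where $m\geq 2$. Write $n-1=\sum_i(2^{j_i}-1)$, taking each term in turn as large as possible, and set
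$$\nu(n,m)=\sum_{j_i>m-2}\left(2^{j_i-m+2}-1\right).$$
We prove (Theorem \ref{t.exist}) that $2^{\nu(n,m)}$ times the Euler class exists in the integral Chow group $A^nX$. We also prove (Theorem \ref{t.sharp}) that this exponent is the best possible, for every $n$, every $m$ and every ground field. Here ``$d$ times the Euler class'' means a class which becomes $\pm d\,c_n(E)$ when $V$ acquires a maximal isotropic subbundle $E$, and becomes zero when $V$ acquires a nowhere isotropic section. The exponent is less than $n/2^{m-2}$, and differs from it by $O(\log n)$.

The two ends of this scale are due to Edidin and Graham \cite[Theorems 2 and 3]{EG1}. They constructed $2^{n-1}$ times the Euler class for all $SO(2n)$ bundles, which is the case $m=2$. They also constructed the Euler class itself for Zariski locally trivial bundles, whose generic fibers lie in every $I^m$. The computation of the Chow ring of $BSO(2n)$ (\cite{Fi}, \cite{MV}, \cite{K1}) later showed that $2^{n-1}$ is optimal for $m=2$.

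Spin bundles belong to the case $m=3$. For them, the best earlier bound that we know is the torsion index $2^t$ of $\Spin(2n)$, computed by Totaro \cite{T}; here $t=n-2\log_2n+O(1)$. In the other direction, Karpenko showed that for $n\geq 4$ the Euler class itself comes from the Chow ring of $B\Spin(2n)$ only when $n=5$ (\cite{K2}, \cite[Appendix A]{K3}; see \cite{B1}, \cite{B2} for recent work). Our exponent is asymptotically half of Totaro's, and is smaller for the first time in rank $18$:
$$\begin{array}{c|ccccccccccccc}
n&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\nu(n,2)&3&4&5&6&7&8&9&10&11&12&13&14&15\\
t&1&1&1&2&3&4&4&5&5&6&7&8&9\\
\nu(n,3)&1&1&1&2&3&3&3&4&4&4&5&6&7\\
\nu(n,4)&0&0&0&0&1&1&1&1&1&1&1&2&3
\end{array}$$
As an application we find exactly which coefficients of the Euler class occur in characteristic classes of degree $n$ for $\Spin(2n)$ (Theorem \ref{t.spin}).

The construction rests on a fact about a single quadric (Theorem \ref{t.ruling}): if a form of dimension $2n$ lies in $I^m$, then $2^{\nu(n,m)}$ times a ruling class of its quadric is defined over the ground field. To prove this we multiply the form by a generic Pfister form. This moves it into a high power of $I$, where a theorem of Sechin and Semenov \cite{SS} makes the ruling rational in a Morava $K$-theory. Restricting to the original quadric gives a relation in algebraic cobordism, which we analyze with additive polynomials. The examples proving sharpness combine Reed--Muller codes with Karpenko's device \cite{K4} of lifting equivariant classes to a group with a larger center.

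The vanishing condition holds for the classes of \cite{EG1}, but is not part of the definition given there. If it is dropped, the optimal exponent is $\nu(n,m)$ or $\nu(n,m)-1$ (Corollary \ref{c.weak}). For each $m$ we show that it is $\nu(n,m)$ for infinitely many $n$, but we do not decide between the two values for all $n$.

Section \ref{s.prelim} fixes notation and states the results we quote. Section \ref{s.ruling} proves the theorem on rulings, and Section \ref{s.euler} deduces the existence of Euler classes. The examples are in Section \ref{s.sharp}, and spin groups are treated in Section \ref{s.spin}.

\section{Preliminaries} \label{s.prelim}

Schemes are of finite type over a field, and varieties are integral. We write $A^*X$ for the operational Chow ring \cite[Chapter 17]{Fu}, which is the usual Chow ring when $X$ is smooth. Equivariant Chow groups are those of \cite{EG2}, and $\PP(V)$ is the bundle of lines in $V$.

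\medskip

{\bf The exponent.} Every integer $N\geq 0$ has a unique expansion
\begin{equation} \label{e.skew}
N=\sum_{i=1}^p(2^{j_i}-1),\qquad j_1>\cdots>j_{p-1}\geq j_p\geq 1,
\end{equation}
known as its skew binary expansion. Indeed, by induction such a sum is at most $2(2^{j_1}-1)$, so $j_1$ must be the largest $j$ with $2^j-1\leq N$. Conversely, that choice leaves a remainder of at most $2^{j_1}-1$. For $s\geq 0$ put
$$N_{(s)}=\sum_{j_i>s}(2^{j_i-s}-1).$$
Thus $N_{(0)}=N$ and $\nu(n,m)=(n-1)_{(m-2)}$.

\begin{lemma} \label{l.digits}
$(a)$ $(N_{(s)})_{(1)}=N_{(s+1)}$.

$(b)$ The difference $(N+1)_{(s)}-N_{(s)}$ is $1$ if all exponents in the expansion of $N+1$ exceed $s$, and is $0$ otherwise.

$(c)$ If $0\leq 2c\leq N$ and $N-c$ is a sum of at most $N-2c$ powers of $2$, then $c\leq N_{(1)}$.
\end{lemma}

Proof: The sum defining $N_{(s)}$ is again of the form (\ref{e.skew}), which gives (a). To pass from $N$ to $N+1$, one replaces the last two exponents by the single exponent $j_p+1$ if they are equal, and appends the exponent $1$ otherwise. This gives (b).

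For (c) we may assume $N>0$. Let $\alpha(a)$ be the number of ones in the binary expansion of $a$. The function $g(a)=2a-\alpha(a)$ is increasing, since it is the exponent of $2$ in $(2a)!$. The hypothesis gives $g(N-c)\geq N$. Put $a=\sum 2^{j_i-1}=N-N_{(1)}$. Then $\alpha(a-1)\geq p-1$, so $g(a-1)\leq 2a-p-1=N-1$. Hence $N-c\geq a$. \done

\medskip

{\bf Quadratic forms.} Our quadratic forms are nondegenerate and of even rank. Unlike those of \cite{EG1}, they need not be hyperbolic on the fibers. For a field $K$, let $I^m=I^m(K)$ be the subgroup of the quadratic Witt group generated by the scalar multiples of $m$-fold Pfister forms. In characteristic not $2$ this is the $m$-th power of the fundamental ideal. In all characteristics, $I^2$ consists of the forms with trivial discriminant, and $I^3$ of those whose Clifford invariant is trivial as well \cite{EKM}. Thus the forms of dimension $2n$ in $I^3$ are those which come from torsors under the split group $\Spin(2n)$. We say that a bundle with quadratic form on a variety is {\em generically in $I^m$} if its generic fiber is in $I^m$.

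Let $q\in I^2(K)$ have dimension $2n$. Let $Q$ be its quadric and $h$ the hyperplane class, and let a bar denote extension to an algebraic closure $\bar K$. Choose maximal isotropic subspaces $W,W'$ over $\bar K$ which meet in dimension $n-1$. The {\em ruling classes} $l=[\PP(W)]$ and $l'=[\PP(W')]$ form a basis of $A^{n-1}\bar Q$. We have $l+l'=h^{n-1}$, and $l(l-l')$ has degree $\pm1$.

A class on $\bar Q$ is {\em rational} if it comes from $Q$. Let $\mu(q)$ be the least positive integer such that $\mu(q)\,l$ is rational. Since $h^{n-1}$ is rational,
\begin{equation} \label{e.mu}
al+bl'\ \mbox{ is rational if and only if }\ \mu(q)\mid a-b.
\end{equation}
The Galois group fixes $l$ because the discriminant is trivial, and $q$ is split by a tower of quadratic extensions. Taking norms shows that $\mu(q)$ exists and is a power of $2$.

\medskip

{\bf Algebraic cobordism.} In characteristic $0$ we use the theory $\Omega^*$ of Levine and Morel \cite{LM}. Its coefficient ring is the Lazard ring $\LL$, which we grade by dimension, and $\Omega^*\otimes_{\LL}\Z=A^*$. It satisfies localization, homotopy invariance for torsors under vector bundles, the projective bundle formula and the excess intersection formula. By the generalized degree formula, the $\LL$-module $\Omega^*(Y)$ is generated in codimensions $\geq 0$. We write $F(x,y)$ for the formal group law, and $[2](x)=F(x,x)$.

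\begin{lemma} \label{l.gen}
Let $V$ be a bundle with quadratic form on a smooth variety $Y$, let $Q$ be its quadric bundle, and let $E\subset V$ be a maximal isotropic subbundle. Then $1$ and $[\PP(E)]$ generate $A^*Q$ as a module over $(A^*Y)[h]$. The same holds for $\Omega^*$ when $Y$ is quasi-projective in characteristic $0$.
\end{lemma}

Proof: The projection $Q-\PP(E)\to\PP(V/E)$ is a torsor under a vector bundle. Apply localization and the projective bundle formula. \done

\medskip

Let $\LL\to\Z_{(2)}[v_1,v_2,\ldots]$ classify the universal $2$-typical law, where $v_i$ is the Hazewinkel generator of dimension $2^i-1$. Put $v_0=2$. Then (\cite[Appendix A2]{R})
\begin{equation} \label{e.two}
[2](x)\equiv\sum_{i\geq0}v_ix^{2^i}\pmod{(v_0,v_1,\ldots)^2}.
\end{equation}
For $\eta\geq1$, let $\kappa_\eta:\LL\to\Z_{(2)}$ be the map obtained by setting $v_\eta=1$ and $v_i=0$ for all other $i>0$. The theory $K(\eta)^*=\Omega^*\otimes_{\kappa_\eta}\Z_{(2)}$ is Morava $K$-theory. We need the following result; see \cite[\S1.3]{SS} for the statement.

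\begin{prop}[Sechin--Semenov] \label{p.ss}
In characteristic $0$, the $K(\eta)$-motive of the quadric $Q$ of a form in $I^{\eta+2}$ is a direct sum of Tate motives. In particular, $K(\eta)^*(Q)\to K(\eta)^*(\bar Q)$ is surjective.
\end{prop}

\section{Rulings of Quadrics} \label{s.ruling}

This section is devoted to the following bound.

\begin{thm} \label{t.ruling}
Let $K$ be any field, let $m\geq2$, and let $q\in I^m(K)$ be a form of dimension $2n$. Then $\mu(q)$ divides $2^{\nu(n,m)}$.
\end{thm}

Proof: The case $n=1$ is trivial, so let $n\geq2$. We first reduce to characteristic $0$. If $K$ has positive characteristic, it is the residue field of a complete discrete valuation ring $R$ of characteristic $0$. Lift $q$ to a form over $R$. Up to hyperbolic planes, $q$ is isometric to a sum of scalar multiples of $m$-fold Pfister forms. These forms lift to $R$. The isometry lifts too, by Hensel's lemma, because orthogonal groups of even rank forms are smooth. So the generic fiber $q'$ of the lift lies in $I^m$. The specialization map on Chow groups \cite[\S20.3]{Fu} commutes with passage to an unramified extension of $R$ splitting the form, and there it takes rulings to rulings. Hence $\mu(q)$ divides $\mu(q')$.

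From now on $K$ has characteristic $0$. Regard $l$ and $l'$ as cobordism classes, and define an $\LL$-linear map
$$\delta:\Omega^*(\bar Q)\to\LL,\qquad \delta(a)=\int_{\bar Q}a\,(l-l').$$
We have $hl=[\PP(W\cap W')]=hl'$, and $\PP(W)\simeq\PP(W')$. Therefore
\begin{equation} \label{e.delta}
\delta(1)=0,\qquad\delta(ha)=0\ \mbox{ for all }a,\qquad\delta(l)=\pm1.
\end{equation}
Let $J\subset\LL$ be the ideal of values of $\delta$ on rational classes. The map $\delta$ takes codimension $i$ to dimension $n-1-i$, and in codimension $n-1$ it factors through the Chow group. By (\ref{e.mu}), it follows that $J$ is generated by $\mu(q)$ and by homogeneous elements of dimensions between $1$ and $n-1$.

Put $s=m-2$. Fix $r$ with $2^r>n$, and let $\eta=r+s$. Consider the regular local ring
$$O=\Z_2[[v_1,\ldots,v_{\eta-1},t_1,\ldots,t_r]].$$
We make it an $\LL$-algebra by setting $v_\eta=1$ and $v_i=0$ for $i>\eta$. For $b\in\F_2^r$ let $t_b$ be the sum, under $F$, of the $t_i$ with $b_i=1$. Put $\epsilon=\prod_{b\neq0}t_b$.

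\begin{lemma} \label{l.relation}
In $O$ we have
$\epsilon^n\in\big(\mu(q),\,v_1,\ldots,v_{r-1},\,[2](t_1),\ldots,[2](t_r)\big)$.
\end{lemma}

Proof of Lemma \ref{l.relation}: Fix $M\geq1$. Let $B$ be the product of $r$ copies of the complement of the zero section in $\OO_{\PP^M}(2)$. Let $L_i$ be the pullback of $\OO(1)$ from the $i$-th factor, and write $t_i=c_1(L_i)$. For every smooth quasi-projective $Y$, localization and the projective bundle formula give
\begin{equation} \label{e.kunneth}
\Omega^*(Y\times B)=\Omega^*(Y)[t_1,\ldots,t_r]/\big(t_i^{M+1},[2](t_i)\big)=\Omega^*(Y)\otimes_{\LL}\Omega^*(B).
\end{equation}
Each $L_i$ has trivialized square, and so does $L_b=\bigotimes_{b_i=1}L_i$ for $b\in\F_2^r$. If $V$ is the space of $q$, we obtain a bundle with quadratic form
$$\cV=\bigoplus_{b\in\F_2^r}V\otimes L_b$$
on $B$. Let $\cQ$ be its quadric bundle. The generic fiber of $\cV$ is the product of $q$ and an $r$-fold Pfister form, so it lies in $I^{m+r}=I^{\eta+2}$. By Proposition \ref{p.ss} and (\ref{e.delta}), the generic fiber of $\cQ$ carries a cobordism class on which $\kappa_\eta\circ\delta$ is odd. (Here $\delta$ is the corresponding map for that quadric.) By localization, this class extends to some $\gamma\in\Omega^*(\cQ)$.

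Over $\bar K$, the subbundle $\cW=\bigoplus W\otimes L_b$ is maximal isotropic. By Lemma \ref{l.gen},
$$\bar\gamma=a+\omega\,[\PP(\cW)]+h\gamma'$$
with $a,\omega\in\Omega^*(\bar B)=\Omega^*(B)$. Restricting to the geometric generic fiber and using (\ref{e.delta}), we see that $\kappa_\eta$ is odd on the constant term of $\omega$.

Now restrict to the subbundle $Q\times B\subset\cQ$ given by the summand $b=0$. Over $\bar K$ it meets $\PP(\cW)$ in $\PP(W)\times\bar B$, with excess bundle
$$\bigoplus_{b\neq0}(\bar V/W)\otimes L_b\otimes\OO(1).$$
The top Chern class of this bundle is $\epsilon^n$ modulo $h$. Thus $\bar\gamma$ restricts to $a+\omega\epsilon^nl$ modulo $h$, and $\delta\otimes1$ takes this restriction to $\pm\omega\epsilon^n$. But the restriction is defined over $K$, so (\ref{e.kunneth}) shows that
$$\omega\epsilon^n\in J\cdot\Omega^*(B).$$

In the local ring $O/(t_i^{M+1},[2](t_i))$ the element $\omega$ is a unit. Since $2^r-1>n-1$, the generators of $J$ of positive dimension map into $(v_1,\ldots,v_{r-1})$. This proves the lemma modulo $(t_1^{M+1},\ldots,t_r^{M+1})$. As $M$ is arbitrary, Krull's intersection theorem completes the proof. \done

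\medskip

To extract the power of $2$ from this relation we use a lemma on additive polynomials.

\begin{lemma} \label{l.factor}
Let $R$ be an $\F_2$-algebra and $g=\sum_{i=0}^{r-1}b_ix^{2^i}\in R[x]$. Let $N\geq0$, and suppose that $b_0^{N_{(1)}}\neq0$. Then there are an $R$-algebra $R'$, an element $u\in R'$ and a polynomial $f=\sum_{i=0}^{r-1}a_ix^{2^i}\in R'[x]$ such that
$$f^2+uf\equiv g\pmod{x^{2^r}}\qquad\mbox{and}\qquad a_0^N\neq0.$$
\end{lemma}

Proof of Lemma \ref{l.factor}: In the polynomial ring $S=\F_2[u,a_0,\ldots,a_{r-1}]$ put
$$\beta_0=ua_0,\qquad\beta_i=a_{i-1}^2+ua_i\quad(0<i<r).$$
Give $u$ bidegree $(1,0)$ and $a_i$ bidegree $(1,2^i)$. Then $\beta_i$ has bidegree $(2,2^i)$. The common zeros of the $\beta_i$ are the $u$-axis and the $a_{r-1}$-axis, so the $\beta_i$ form a regular sequence. Hence $S$ is free over the polynomial ring $S_0=\F_2[\beta_0,\ldots,\beta_{r-1}]$, with a bihomogeneous basis.

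Expand $a_0^N$ in this basis. At the point $u=a_0=\cdots=a_{r-1}=1$ we have $a_0^N=1$, $\beta_0=1$, and $\beta_i=0$ for $i>0$. So the coefficient of some basis element $\xi$ contains a monomial $\beta_0^c$. No other monomial in the $\beta_i$ has bidegree $(2c,c)$, so this coefficient equals $\beta_0^c$. The element $\xi$ then has bidegree $(N-2c,N-c)$. Any monomial of $\xi$ exhibits $N-c$ as a sum of at most $N-2c$ powers of $2$. By Lemma \ref{l.digits}(c), $c\leq N_{(1)}$.

Take $R'=R\otimes_{S_0}S$, where $\beta_i\mapsto b_i$. It is free over $R$, and the coefficient of $\xi$ in $a_0^N$ is $b_0^c\neq0$. \done

\medskip

We return to the theorem. Put $N=n-1$ and $\nu=N_{(s)}$, and suppose that $2^{\nu+1}$ divides $\mu(q)$. We derive a contradiction in three steps.

{\em Step 1: initial forms.} Filter $O$ by giving weight $1$ to each $t_j$ and weight $2^\eta-2^i$ to $v_i$, including $v_0=2$. The associated graded ring is
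$$P=\F_2[v_0,\ldots,v_{\eta-1},t_1,\ldots,t_r].$$
Consider a term of $t_b$ or of $[2](t_j)$ whose coefficient in the universal $2$-typical law is a unit times $v_{i_1}\cdots v_{i_a}$, with all indices between $0$ and $\eta$. By homogeneity its degree in the $t$'s is $1+(2^{i_1}-1)+\cdots+(2^{i_a}-1)$, so its weight is $1+a(2^\eta-1)$. In view of (\ref{e.two}), the initial forms of $\epsilon$ and $[2](t_j)$ are $\Delta$ and $\Phi(t_j)$, where
$$\Delta=\prod_{b\neq0}\Big(\sum_ib_it_i\Big),\qquad
\Phi(x)=x^{2^\eta}+\sum_{i=0}^{\eta-1}v_ix^{2^i}.$$
Since $\Phi$ is monic, the sequence
$$v_0^{\nu+1},\ v_1,\ldots,v_{r-1},\ \Phi(t_1),\ldots,\Phi(t_r)$$
is regular in $P$. Its relations are generated by the Koszul relations, which lift to $O$. So it generates the initial ideal of $(2^{\nu+1},v_1,\ldots,v_{r-1},[2](t_1),\ldots,[2](t_r))$. Lemma \ref{l.relation} now gives
$$\Delta^n\in\mathfrak a=(\Phi(t_1),\ldots,\Phi(t_r))\quad\mbox{in}\quad P'=P/(v_0^{\nu+1},v_1,\ldots,v_{r-1}).$$

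{\em Step 2: removing one factor $\Delta$.} We use some classical facts due to Moore and Dickson. The polynomial
$$\phi(x)=\prod_{b\in\F_2^r}\Big(x+\sum_ib_it_i\Big)$$
is additive, and its linear coefficient is $\Delta=\det(t_j^{2^i})_{0\leq i<r,\,1\leq j\leq r}$. Its $r$ coefficients below the leading one are algebraically independent, and $\F_2[t_1,\ldots,t_r]$ is free over the ring they generate.

The remainder of $\Phi$ on division by $\phi$ is additive, say $\sum_{i<r}\rho_ix^{2^i}$. Let $\mathfrak b=(\rho_0,\ldots,\rho_{r-1})\subset P'$. Since $\phi(t_j)=0$,
$$\Phi(t_j)=\sum_{i<r}t_j^{2^i}\rho_i .$$
So $\mathfrak a\subset\mathfrak b$, and we can apply the standard linkage argument. The $\rho_i$ are homogeneous of positive weight, so $\mathfrak a$ and $\mathfrak b$ are both proper ideals of grade $r$ with $r$ generators. Their Koszul complexes are therefore resolutions. Comparing them identifies the map
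$$\mathrm{Ext}^r(P'/\mathfrak b,P')\to\mathrm{Ext}^r(P'/\mathfrak a,P')$$
with multiplication by the determinant, $\Delta:P'/\mathfrak b\to P'/\mathfrak a$. This map is injective: the module $\mathfrak b/\mathfrak a$ is killed by a regular sequence of length $r$, so $\mathrm{Ext}^{r-1}(\mathfrak b/\mathfrak a,P')=0$. We conclude that
\begin{equation} \label{e.contra}
\Delta^N\in\mathfrak b.
\end{equation}

{\em Step 3: a point where (\ref{e.contra}) fails.} Start with the ring $\F_2[v_0]/(v_0^{\nu+1})$ and the polynomial $f_0=v_0x$. Apply Lemma \ref{l.factor} successively with the exponents $N_{(s-1)},\ldots,N_{(0)}$, as Lemma \ref{l.digits}(a) permits. We obtain an algebra $R$, elements $u_1,\ldots,u_s\in R$, and additive polynomials $f_1,\ldots,f_s$ of degree less than $2^r$, such that
$$f_i^2+u_if_i\equiv f_{i-1}\pmod{x^{2^r}}$$
and the linear coefficient of $f_s$ has nonzero $N$-th power. (For $s=0$ there is nothing to do.) By the facts recalled in Step 2, after a free extension of $R$ we can choose $t_1,\ldots,t_r\in R$ for which $\phi=x^{2^r}+f_s$. Then $\Delta^N\neq0$ in $R$.

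The composite
$$(x^2+u_1x)\circ\cdots\circ(x^2+u_sx)\circ\phi$$
is monic and additive of degree $2^\eta$, and is congruent to $v_0x$ modulo $x^{2^r}$. It is therefore the image of $\Phi$ under a homomorphism $P'\to R$ with the chosen values of the $t_j$. As it is divisible by $\phi$, this homomorphism kills $\mathfrak b$. This contradicts (\ref{e.contra}). Since $\mu(q)$ is a power of $2$, the theorem follows. \done

\section{Construction of Euler Classes} \label{s.euler}

Let $V\to X$ be a vector bundle of rank $2n$ with a quadratic form $q$, and let $d$ be a positive integer.

\begin{defn} \label{d.euler}
A class $y\in A^nX$ is an {\em Euler class of weight $d$} if the following hold for every $f:Y\to X$ with $Y$ connected.

{\rm (E1)} If $E\subset f^*V$ is a maximal isotropic subbundle, then $f^*y=\pm d\,c_n(E)$.

{\rm (E2)} If $f^*V$ has a section $v$ with $q(v)$ nowhere zero, then $f^*y=0$.

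\noindent A class satisfying {\rm (E1)} is a {\em weak Euler class of weight $d$}.
\end{defn}

{\bf Remark.} For $d=1$, condition (E1) is the definition in \cite{EG1}. Condition (E2) is the analogue of the vanishing of the topological Euler class on the sphere bundle. A section as in (E2) gives a nowhere zero section of $f^*V/E\simeq E^*$, and so forces $c_n(E)=0$ for every maximal isotropic $E$. The class of weight $2^{n-1}$ in \cite[Theorem 3]{EG1} is a pushforward of a multiple of $c_n(E)$ from the flag bundle. The class of weight $1$ in \cite[Theorem 2]{EG1} is detected on the flag bundle. So both satisfy (E2).

\begin{thm} \label{t.exist}
Let $X$ be a smooth variety over any field, and let $V\to X$ be a bundle of rank $2n$ with quadratic form which is generically in $I^m$, $m\geq2$. Then $V$ has an Euler class of weight $2^{\nu(n,m)}$.
\end{thm}

This follows from Theorem \ref{t.ruling} and the next proposition, whose proof adapts that of \cite[Theorem 1]{EG1}.

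\begin{prop} \label{p.cycle}
Let $X$ be a smooth variety, and suppose that the generic fiber $q_0$ of $V$ lies in $I^2$. Then $V$ has an Euler class of weight $\mu(q_0)$.
\end{prop}

Proof: Let $i:Q\hookrightarrow\PP(V)$ be the quadric bundle, and $H$ the hyperplane class of $\PP(V)$. Choose $\gamma\in A^{n-1}Q$ which restricts to $\mu(q_0)\,l$ on the geometric generic fiber. There are unique classes $y_j\in A^jX$ with
$$i_*\gamma=\sum_{j=0}^nH^jy_{n-j}.$$
We claim that $y=y_n$ has the required properties.

It suffices to check (E1) when $Y$ is a component of the bundle of maximal isotropic subspaces of $V$ and $E$ is tautological. This $Y$ is smooth and dominates $X$. By Lemma \ref{l.gen}, the pullback of $\gamma$ has the form
$$c\,[\PP(E)]+\sum_{j=0}^{n-1}h^j\alpha_j,\qquad c\in\Z,\quad\alpha_j\in A^{n-1-j}Y.$$
On the geometric generic fiber we find $c=\pm\mu(q_0)$. Now $i_*(h^j\alpha_j)=2H^{j+1}\alpha_j$, while $i_*[\PP(E)]=\sum_jH^jc_{n-j}(f^*V/E)$ by \cite[Example 3.2.17]{Fu}. Comparing constant terms gives $f^*y=\pm\mu(q_0)\,c_n(E)$.

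It suffices to check (E2) when $Y\subset V$ is the open set $q\neq0$. The map $Y\to\PP(V)$ misses $Q$, so it kills $i_*\gamma$. It also kills $H$, since the tautological line bundle becomes trivial. Hence it kills $y$. \done

\section{Sharpness of the Exponent} \label{s.sharp}

We now show that Theorems \ref{t.ruling} and \ref{t.exist} cannot be improved.

\begin{thm} \label{t.sharp}
Let $n\geq1$ and $m\geq2$. Over any field there are a smooth quasi-projective variety $X$ and a bundle $V\to X$ of rank $2n$ with quadratic form, generically in $I^m$, such that the weight of every Euler class of $V$ is divisible by $2^{\nu(n,m)}$. The generic fiber $q_0$ of $V$ has $\mu(q_0)=2^{\nu(n,m)}$.
\end{thm}

Proof: The last assertion follows from the first, by Proposition \ref{p.cycle} and Theorem \ref{t.ruling}. Put $s=m-2$ and $\nu=\nu(n,m)$. We may assume $\nu>0$.

Suppose that $V\oplus\OO(1)\oplus\OO(-1)$ on $X\times\PP^1$, with the hyperbolic form on the last two summands, has an Euler class of weight $d$. Then the coefficient of $c_1(\OO(1))$ in that class is an Euler class of weight $d$ for $V$. So an example in one rank gives examples with the same divisibility in all higher ranks. Discarding the exponents $j_i\leq s$ in the expansion of $n-1$, we may therefore assume that
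$$n=1+\sum_{i=1}^p(2^{j_i}-1),\qquad\nu=\sum_{i=1}^p(2^{j_i-s}-1),\qquad j_i>s.$$

\paragraph{Construction of the bundle}
Let $D_i=\F_2^{j_i}$ and $D=\bigoplus D_i=\F_2^r$. The union $\cB=\bigcup D_i\subset D$ has $n$ elements. By a {\em flat} we mean an affine subspace of dimension $m-1$ in one of the $D_i$.

\begin{lemma} \label{l.code}
Let $f:\cB\to\F_2$ have $f(0)=1$, and suppose that its sum over every flat is zero. Then $f(b)=1$ for at least $\nu$ elements $b\neq0$.
\end{lemma}

Proof of Lemma \ref{l.code}: Write $f|_{D_i}$ as a polynomial with square-free monomials. The coefficient of a monomial of degree greater than $s$ is the sum of $f$ over a coordinate subspace which is a disjoint union of flats. So $f|_{D_i}$ is a nonzero polynomial of degree at most $s$. Such a polynomial is nonzero at $2^{j_i-s}$ or more points; this is the minimum distance of the Reed--Muller code \cite[Chapter 13]{MS}. Remove the origin and sum over $i$. \done

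\medskip

Let $\cS$ be a list in which every flat occurs $\nu$ times. For each entry $S$, write $S=b_0+\langle b_1,\ldots,b_{m-1}\rangle$ and take a split torus $T_S$ with a basis of characters $w_0,\ldots,w_{m-1}$. Let $\Gamma_S=T_S\rtimes\langle\sigma_S\rangle$, where $\sigma_S$ has order $2$ and acts by inversion. For each point $b=b_0+\sum_{i\in I}b_i$ of $S$, let $\Pi_{S,b}$ be a hyperbolic plane. We let $T_S$ act on its two isotropic basis vectors with the weights $\pm(w_0+\sum_{i\in I}w_i)$, and let $\sigma_S$ exchange them. Put
$$T=\prod_{S\in\cS}T_S,\qquad\Gamma=\prod_{S\in\cS}\Gamma_S,\qquad
\Pi_b=\bigoplus_{S\ni b}\Pi_{S,b},\qquad\Pi=\bigoplus_{b\in\cB}\Pi_b.$$

Every twist of $\Pi$ by a $\Gamma$-torsor over a field lies in $I^m$. Indeed, a $\Gamma_S$-torsor consists of a quadratic \'etale algebra and $m$ hermitian lines $\langle a_0\rangle,\ldots,\langle a_{m-1}\rangle$ over it. If $\psi$ is the norm form of the algebra, then $\Pi_{S,b}$ twists to $(a_0\prod_{i\in I}a_i)\psi$. The sum over $b\in S$ is
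$$a_0\,\langle1,a_1\rangle\otimes\cdots\otimes\langle1,a_{m-1}\rangle\otimes\psi,$$
which is a scalar multiple of an $m$-fold Pfister form.

Let $Z$ be the variety of isotropic subspaces of $\Pi$ of dimension $\frac12\dim\Pi-n$. If $R$ is the tautological subbundle, then $V=R^\perp/R$ is a $\Gamma$-equivariant bundle of rank $2n$ with quadratic form. Choose an open subset $U$ of a representation of $\Gamma$, with complement of codimension greater than $n$, on which $\Gamma$ acts freely with quasi-projective quotient. Set $X=(Z\times U)/\Gamma$. The bundle $V$ descends to $X$. Its generic fiber is Witt equivalent to a twist of $\Pi$, and so lies in $I^m$.

Let $y\in A^nX=A^n_\Gamma Z$ be an Euler class of weight $d$. We must show that $2^\nu$ divides $d$.

\paragraph{Enlarging the center}
Let $Z_b$ be the variety of isotropic subspaces of $\Pi_b$ of dimension $\frac12\dim\Pi_b-1$, with tautological bundle $R_b$. On the $\Gamma$-stable subvariety $Z'=\prod_bZ_b\subset Z$ we have
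$$V=\bigoplus_{b\in\cB}V_b,\qquad V_b=R_b^\perp/R_b=L_b\oplus L_b^{-1}.$$
Here $L_b^{\pm1}$ are the two isotropic line subbundles of $V_b$. They are $T$-equivariant, and $\sigma_S$ exchanges them exactly when $b\in S$. Put $e_b=c_1(L_b)\in A^1_TZ'$.

The assignments $w_i\mapsto b_i$, for all entries $S$, define a surjection from the character group $T^*$ to $D$. Dually they define a subgroup $\Sigma\simeq\mu_2^r$ of $T$, which is central in $\Gamma$. It acts on $\Pi_b$ by the scalar character $b$. So it acts trivially on $Z'$ and on the total space of $V_0$. Embed $\Sigma$ diagonally in $T\times\Gm^r$, and put
$$\hat\Gamma=(\Gamma\times\Gm^r)/\Sigma,\qquad\hat T=(T\times\Gm^r)/\Sigma.$$
These groups act on $V_0\to Z'$ through $\Gamma/\Sigma$. The group $\Gamma$ is normal in $\hat\Gamma$, and the quotient is a split torus. Pullback along a torsor under a split torus is surjective on Chow groups. Hence $A_*^{\hat\Gamma}Y\to A_*^\Gamma Y$ is surjective for every $\hat\Gamma$-scheme $Y$. (Karpenko \cite{K4} uses this surjectivity for reductive envelopes of semisimple groups.)

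Let $C=L_0\cup L_0^{-1}$ be the isotropic cone in $V_0$. By (E2), the pullback of $y$ to $V_0-C$ is zero. So the pullback of $y$ to $V_0$ is the pushforward of a class in $A_*^\Gamma C$. Lift that class to $A_*^{\hat\Gamma}C$ and push it forward. We obtain
$$\hat y\in A^n_{\hat\Gamma}V_0=A^n_{\hat\Gamma}Z',$$
which lifts $y|_{Z'}$. The two components of $C$ are $\hat T$-equivariant line bundles on $Z'$, and their classes in $V_0$ are $\pm e_0$. Therefore
$$\hat y=e_0w\quad\mbox{in }A^*_{\hat T}Z',\qquad\mbox{for some }w\in A^{n-1}_{\hat T}Z'.$$

\paragraph{Restriction to a fixed point}
Pull this equation back to
$$A^*_{T\times\Gm^r}(Z')\otimes\Q=(A^*_TZ'\otimes\Q)[\zeta_1,\ldots,\zeta_r].$$
The variety $Z_b$ is homogeneous under $SO(\Pi_b)$, with Levi subgroup $GL(R_b)\times SO(2)$. By the Borel presentation, the ring above is generated by the $\zeta_i$, the characters of the tori $T_S$, the Chern classes of the $R_b$, and the $e_b$. The involution $\sigma_S$ changes the sign of the characters of $T_S$ and of the $e_b$ with $b\in S$. It fixes the other generators.

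The class $e_0w$ is fixed by every $\sigma_S$. Averaging, we get $e_0w=e_0w'$, where $w'$ is a rational combination of monomials $\xi$ in the generators such that $e_0\xi$ is invariant. We claim that each such $\xi$ either contains $e_0$, or has degree at least $\nu$ in the generators other than the $\zeta_i$.

Suppose not. Since every flat occurs $\nu$ times in $\cS$, it has an occurrence $S$ such that $\xi$ contains no character of $T_S$. Let $f(b)$ be the exponent of $e_b$ in $e_0\xi$, taken modulo $2$. Then $f(0)=1$, and invariance under $\sigma_S$ says that $\sum_{b\in S}f(b)=0$. By Lemma \ref{l.code}, $\xi$ contains at least $\nu$ of the $e_b$. This contradiction proves the claim.

For each $b\in\cB$ choose an entry $S(b)$ containing $b$, and one weight line in each of the other planes $\Pi_{S,b}$. The sums of these lines define a $T$-fixed point $z\in Z'$, at which $V_b=\Pi_{S(b),b}$. The character $x_b=e_b|_z\in T^*$ is primitive and maps to $b\in D$. As $x_0\neq0$, we have $w|_z=w'|_z$.

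Let $\Lambda=(T/\Sigma)^*$ be the kernel of $T^*\to D$. It has finite index in $T^*$ and contains $x_0$. By the claim,
\begin{equation} \label{e.order}
w|_z\in(x_0)+(\Lambda)^\nu
\end{equation}
in $\Sym(\hat T^*)\otimes\Q$. Now $\Lambda$ is the kernel of the restriction map from $\hat T^*$ to the characters of $\Gm^r$, so it is a direct summand of $\hat T^*$. Extend $x_0$ to a basis of $\Lambda$, and then to a basis of $\hat T^*$. In these coordinates the ideal in (\ref{e.order}) is generated by monomials. Since $w|_z$ is integral, (\ref{e.order}) already holds in $\Sym(\hat T^*)$.

Finally, restrict from $\hat T$ to $T$. Condition (E1), applied to $(\{z\}\times U)/T\to X$, gives $y|_z=\pm d\prod_bx_b$. Cancelling $x_0$, we obtain
$$d\prod_{b\neq0}x_b\in(x_0)+(\Lambda)^\nu\quad\mbox{in }\Sym(T^*).$$
Since $x_0$ is primitive, the map $T^*\to D=\F_2^r$ has a lift $\tau:T^*\to\Z^r$ with $\tau(x_0)=0$. We have $\tau(\Lambda)\subset2\Z^r$, so $2^\nu$ divides $d\prod_{b\neq0}\tau(x_b)$ in $\Sym(\Z^r)$. Each factor $\tau(x_b)$ is nonzero modulo $2$. Hence $2^\nu$ divides $d$. \done

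\medskip

Without condition (E2), at most one factor of $2$ can be saved.

\begin{cor} \label{c.weak}
Fix the ground field. Let $\nu'(n,m)$ be the least exponent $c$ such that every bundle as in Theorem \ref{t.exist} has a weak Euler class of weight $2^c$. Then
$$\nu(n,m)-1\ \leq\ \nu(n+1,m)-1\ \leq\ \nu'(n,m)\ \leq\ \nu(n,m).$$
If all exponents in the expansion {\rm (\ref{e.skew})} of $n$ are at least $m-1$, then $\nu'(n,m)=\nu(n,m)$.
\end{cor}

Proof: By Lemma \ref{l.digits}(b) and Theorem \ref{t.exist}, only the middle inequality needs proof. Take the bundle of rank $2n+2$ given by Theorem \ref{t.sharp}. Let $Q$ be its quadric bundle and $L$ the tautological line bundle on $Q$. The bundle $L^\perp/L$ has rank $2n$ and is generically in $I^m$. By \cite[Theorem 4]{EG1}, its Euler class on the geometric generic fiber of $Q$ is $\pm(l-l')$. The Chow groups of that fiber are torsion free, so they inject into those of its flag bundle. Thus a weak Euler class of weight $d$ restricts to $\pm d(l-l')$. By (\ref{e.mu}), $2^{\nu(n+1,m)}$ divides $2d$. \done

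\section{Characteristic Classes of Spin Bundles} \label{s.spin}

The class in Theorem \ref{t.exist} depends on the choice of a cycle. For spin bundles the choice can be made once, on the classifying space. Let $G$ be the split group $\Spin(2n)$, $n\geq2$, over any field. Let $T$ be a split maximal torus, let $\pm x_1,\ldots,\pm x_n$ be the weights of the standard representation, and put $e=x_1\cdots x_n$. By invariance under the Weyl group, the restriction to $T$ of a class in $A^nBG$ has a unique expression
$$\lambda e+P(x_1^2,\ldots,x_n^2),$$
where $\lambda\in\Q$ and $P$ is a symmetric polynomial with rational coefficients.

\begin{thm} \label{t.spin}
$(a)$ There is a class in $A^nBG$ which restricts to $2^{\nu(n,3)}e$, and which is an Euler class of weight $2^{\nu(n,3)}$ for every $G$-bundle on every scheme.

$(b)$ The coefficients $\lambda$ of the classes in $A^nBG$ form the group $2^{\nu(n+1,3)-1}\Z$. In particular, for odd $n$ the image of $A^nBG\to A^nBT$ is generated by $2^{\nu(n+1,3)-1}e$.
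\end{thm}

Proof: (a) Apply Theorem \ref{t.exist} to a smooth approximation $U/G$ of $BG$, where the complement of $U$ has codimension greater than $n$. Conditions (E1) and (E2) give identities in the equivariant Chow groups of the variety of maximal isotropic subspaces and of the variety of nonisotropic vectors. These identities pull back to every $G$-bundle. By (E1), the class restricts to $2^{\nu(n,3)}e$ after a possible change of sign.

(b) Let $G'=\Spin(2n+2)$ act on the split quadric $Q$ of dimension $2n$. A Levi subgroup $M$ of the stabilizer of a point contains $G$, with $M/G\simeq\Gm$. So $A^n_{G'}Q=A^nBM$ surjects onto $A^nBG$.

Rationally, a class in $A^nBM$ is $\lambda e$ plus a polynomial in $h$ and the Chern classes of $L^\perp/L$, where $L$ is the tautological line bundle. In $A^*Q$ these Chern classes are polynomials in $h$, while $e$ becomes $\pm(l-l')$ by \cite[Theorem 4]{EG1}. So the class maps to $al+bl'\in A^nQ$ with $a-b=\pm2\lambda$.

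Let $U'/G'$ be an approximation of $BG'$, and let $q_1$ be the form at its generic point. The group $A^n_{G'}Q=A^n((Q\times U')/G')$ surjects onto the Chow group of the generic fiber. By (\ref{e.mu}), the numbers $2\lambda$ form the group $\mu(q_1)\Z$. An equivariant class also gives a rational class on every other twist of $Q$ by a $G'$-torsor. Hence $\mu(q)$ divides $\mu(q_1)$ for every $q\in I^3$ of dimension $2n+2$ over an extension field. Theorems \ref{t.ruling} and \ref{t.sharp} now give $\mu(q_1)=2^{\nu(n+1,3)}$. For odd $n$ the polynomial $P$ is zero for reasons of degree. \done

\medskip

{\bf Example.} For $n=5$, part (b) recovers Karpenko's result \cite[Lemma A.1]{K3} that $e$ comes from $A^5B\Spin(10)$. For $\Spin(18)$ the smallest multiple of $e$ in the image is $4e$, and for $\Spin(26)$ it is $16e$. The torsion indices of these two groups are $16$ and $64$, and the multiples given by \cite[Theorem 3]{EG1} are $256e$ and $4096e$.

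\end{document}
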